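# Complete classification of concentric vortex cores in Bose-Einstein condensates of arbitrary spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to continuous deformation, the filled vortex cores in which every circle about the center lies in a single symmetry orbit. For a compact connected symmetry group, the classes correspond one-to-one to homotopy classes of paths in an explicit polyhedron. For a condensate of any integer spin $f\ge1$ the polyhedron is a planar graph, and the complete invariant is a reduced path in it. We also determine which classes contain stationary states. A solution of the Gross-Pitaevskii equation must have a billiard trajectory as its path, and every such trajectory is realized when the density interaction is strong enough. This excludes several proposed spin-1 cores and identifies spin-2 vortices whose stationary cores must be empty or break axisymmetry.

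## I. INTRODUCTION

A vortex in a multicomponent superfluid need not contain a density hole, because the order parameter can leave the ground-state manifold near the center. The fundamental group of that manifold labels the vortex [1]. Its image in the fundamental group of a larger manifold decides whether the core can be filled [2]. Neither distinguishes the different ways of filling it.

Kobayashi, Kawaguchi, Nitta, and Ueda [3] described an axisymmetric core by the sequence of symmetry strata met along the radius, with a local winding number for each. They worked out the shortest sequences for a spin-1 Bose-Einstein condensate (BEC) and examined some of them numerically. Their scheme generates possible layerings, but it does not decide which can be deformed into one another or which can be stationary. Higher spins were left open.

Particular cores have been studied in detail for spin 1 [4] and spin 2 [5–7], largely by numerical methods. Composite defects have been described by hierarchies of order parameter manifolds [8], and the strata of uniform spin-2 states are known [9]. For an ansatz with a fixed rotation generator, there are selection rules for the component windings and the central state [10]. We are not aware of a complete classification of cores in the setting of Ref. [3].

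In this paper, we give such a classification for a general symmetry group and make it explicit for every spin. The invariant is non-Abelian, so the order of the layers matters as well as their winding numbers. We then find exactly which classes can contain stationary states, without assuming a fixed generator.

Section II defines the problem and recalls the spin-1 structures. Section III develops the general theory, and Sec. IV applies it to spin $f$. Section V treats stationary states, and Sec. VI summarizes the results. Three proofs are given in the appendices.

## II. REVIEW OF CONCENTRIC CORES

### A. Definitions

Let the order parameter $\Psi$ take values in $V=\mathbb C^s$, with $s\ge2$. In a filled core, $\Theta=\Psi/|\Psi|$ lies in the sphere $\mathcal V=S^{2s-1}$. The symmetry group $G$ is a compact connected Lie group. We assume that it acts unitarily on $V$ with finite kernel and includes the phase rotations.

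A *concentric core* is a continuous map $\Theta$ from the closed unit disk $D$ to $\mathcal V$ such that each loop $\Theta_r=\Theta(r,\cdot)$ lies in a single $G$ orbit. This is the form of axisymmetry used in Ref. [3]. It says that all $G$-invariant functions of $\Theta$ depend only on $r$. It is weaker than the *rigid* ansatz $\Theta(r,\theta)=e^{\theta X}\Theta(r,0)$, in which one generator $X$ serves for all radii.

Two cores with the same boundary loop are *equivalent* if they are homotopic through concentric cores with that boundary. Some restriction on the homotopy is unavoidable. Since $\pi_2(\mathcal V)=0$, all fillings of a given loop are homotopic as unrestricted maps.

### B. Known spin-1 structures

For spin 1, the orbits of $G=U(1)\times SO(3)$ are labeled by the magnetization $|\mathbf F|\in[0,1]$. Loops in the ferromagnetic (FM) orbit, $|\mathbf F|=1$, carry a charge $n_f\in\mathbb Z_2$. Loops in the polar orbit, $|\mathbf F|=0$, carry a charge $n_p\in\mathbb Z$, corresponding to a phase change $\pi n_p$.

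For the nontrivial FM vortex, Ref. [3] obtains a polar core and a family of FM cores surrounded by a polar ring with $n_p\neq0$. For a polar vortex it obtains an FM core and an excited polar core surrounded by an FM ring. Its simulations found the FM core with a ring of charge $n_p=1$ to be stable under a negative quadratic Zeeman shift. The excited polar core was reported to be unstable in that regime.

## III. GENERAL THEORY OF CONCENTRIC CORES

### A. Space of local charges

Write the universal cover of $G$ as $\tilde G=\mathbb R^p\times K$, with $K$ compact and simply connected. Let $\mathfrak t$ be a Cartan subalgebra. Its dimension $d$ is the rank of $G$. We use three standard facts [11].

1. Every element of $\tilde G$ is conjugate to $\exp(2\pi x)$ for exactly one $x$ in a closed convex polyhedron $C\subset\mathfrak t$ containing $0$. This polyhedron is the product of $\mathbb R^p$ and a Weyl alcove. The resulting map $\kappa:\tilde G\to C$ is continuous and proper.
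2. The centralizer of an element of $K$ is connected. Hence every conjugacy class in $\tilde G$ is simply connected.
3. $\pi_2(\tilde G)=0$.

The eigenvalues of $\exp(2\pi x)$ on $V$ are $e^{2\pi i\lambda(x)}$, where $\lambda$ runs over the weights. Define

$$
A=\{x\in\mathfrak t:\ \lambda(x)\in\mathbb Z\text{ for some weight }\lambda\},\qquad \Gamma=A\cap C. \tag{1}
$$

Thus $\Gamma$ is the space of conjugacy classes whose elements fix some state.

A *lift* of a loop $\ell$ in an orbit is a path $\gamma:[0,2\pi]\to\tilde G$ with $\gamma(0)=1$ and $\ell(\theta)=\gamma(\theta)\ell(0)$. Its *charge* is $\kappa(\gamma(2\pi))\in\Gamma$. Two lifts differ by a path in the isotropy group of $\ell(0)$ that starts at the identity. The endpoints of all lifts therefore fill one connected component of that group. We call the image of this component in $\Gamma$ the *charge set* $T(\ell)$.

### B. Classification theorem

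**Theorem 1.** *Let $\ell$ be a loop in a $G$ orbit. Fix a lift of $\ell$, with charge $x_\ell$. The equivalence classes of concentric cores with boundary $\ell$ correspond one-to-one to the homotopy classes of paths in $\Gamma$ from $0$ to $x_\ell$.*

*If the loops $\Theta_r$ have lifts $\gamma_r$ that depend continuously on $r$, with $\gamma_0\equiv1$ and $\gamma_1$ the fixed lift, the path is $r\mapsto\kappa(\gamma_r(2\pi))$.*

We call this path the *core path*. A general core need not have continuous lifts, and it may change stratum infinitely often. The theorem covers these cases too.

*Proof.* Let $L$ be the space of loops in $\mathcal V$ that lie in a single orbit, with the uniform topology. Define

$$
\begin{aligned}
P&=\{(\psi,\gamma):\ \psi\in\mathcal V,\ \gamma:[0,2\pi]\to\tilde G,\ \gamma(0)=1,\ \gamma(2\pi)\psi=\psi\},\\
\Lambda&=\{(\psi,g)\in\mathcal V\times\tilde G:\ g\psi=\psi\},\\
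\bar\Lambda&=\{([\psi],g)\in\mathbb{CP}^{s-1}\times\tilde G:\ g\psi=\psi\}.
\end{aligned}
$$

Spaces such as $\Lambda$ are familiar from the theory of inertia spaces [12]. There are maps

$$
L\xleftarrow{\ e\ }P\longrightarrow\Lambda\longrightarrow\bar\Lambda\longrightarrow\Gamma. \tag{2}
$$

Here $e(\psi,\gamma)$ is the loop $\gamma(\theta)\psi$. The other maps take the endpoint of $\gamma$, forget the phase of $\psi$, and apply $\kappa$ to $g$. We show that each map is bijective on path components, and is an isomorphism on $\pi_1$ for the component corresponding to constant loops.

(a) The map $e$ is a weak homotopy equivalence. This is proved in Appendix A.

(b) The map $P\to\Lambda$ is a pullback of the path fibration of $\tilde G$. Its fiber is connected and simply connected, because $\pi_1(\tilde G)=\pi_2(\tilde G)=0$. The exact homotopy sequence gives the claim.

(c) The map $\Lambda\to\bar\Lambda$ is a circle bundle. The fiber through $(\psi,1)$ lies in the simply connected subspace $\mathcal V\times\{1\}$, so it is null-homotopic in $\Lambda$. The exact sequence again gives the claim.

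(d) For $\bar\Lambda\to\Gamma$ we use the following case of Smale's theorem [13]. Let a proper surjection between path-connected, locally compact, separable metric spaces have a locally contractible domain. If its fibers are locally contractible, connected, and simply connected, it induces an isomorphism on $\pi_1$.

Our map is proper and onto. Its domain is a real-analytic set, hence triangulable [14] and locally contractible. The fiber over $x$ is a bundle over the conjugacy class of $g=\exp(2\pi x)$, whose own fiber is the projective space of $\ker(g-1)$. By fact 2, it is a connected, simply connected manifold. A proper surjection with connected fibers is bijective on components, and both spaces are locally path connected. Smale's theorem now applies to each component.

A concentric core is the same thing as a path in $L$ from a constant loop to $\ell$. The constant loops form a copy of $\mathcal V$, which is connected and simply connected. We may therefore fix the initial constant loop without changing the set of classes. By (a)–(d), these classes correspond bijectively to classes of paths in $P$, and then in $\Gamma$, with the stated endpoints. A continuous family of lifts is itself a path in $P$, which proves the last statement. ∎

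### C. Dependence on the rank

**Corollary 1.** *For a given boundary loop, the following statements hold.*

1. *If $d=1$, a concentric core exists only when the phase winding vanishes.*
2. *If $d=2$, a concentric core always exists. The free group $\pi_1(\Gamma)$ acts freely and transitively on the classes.*
3. *If $d\ge3$, a concentric core always exists, and there is exactly one class.*

*Proof.* The weights are nonzero because $G$ includes the phase rotations. They span $\mathfrak t^*$ because the kernel is finite. The hyperplanes in Eq. (1) therefore cut $\mathbb R^d$ into bounded convex cells, and $A$ is the $(d-1)$-skeleton of this decomposition. It is discrete for $d=1$, a connected graph for $d=2$, and connected and simply connected for $d\ge3$.

The map $x\mapsto\kappa(\exp2\pi x)$ retracts $A$ onto $\Gamma$, so $\Gamma$ has the same properties. Now apply Theorem 1. ∎

For example, the order parameter of superfluid $^3$He has $G=U(1)\times SO(3)\times SO(3)$ when the dipole interaction is neglected. The rank is three, so its concentric cores carry no additional invariant. Spinor BECs have rank two.

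### D. Reading the path from a core

A *tube* is a sufficiently small metric neighborhood $U$ of an orbit $O$. The nearest-point projection $\rho:U\to O$ is equivariant and real analytic. Charge sets have two properties, which hold in any unitary representation of $G$.

**(P1)** $T(\ell)$ is unchanged by homotopies of $\ell$ within its orbit.

To see this, lift a homotopy $\ell_t$ to a family $\gamma_t$, and write $\ell_t(0)=h_t\ell_0(0)$ with $h_t$ continuous and $h_0=1$. Then $h_t^{-1}\gamma_t(2\pi)h_t$ is a path in the isotropy group of $\ell_0(0)$. The components associated with $\ell_0$ and $\ell_t$ are therefore conjugate.

**(P2)** If $\ell$ lies in an orbit inside a tube, then $T(\ell)\subset T(\rho\circ\ell)$.

This holds because every lift of $\ell$ is a lift of $\rho\circ\ell$.

Given a core, compactness provides radii $0=r_0<\dots<r_n=1$ such that each annulus $r_{j-1}\le r\le r_j$ is mapped into a tube $U_j$. By (P1), the set $T_j=T(\rho_j\circ\Theta_r)$ is constant on this annulus. Choose $x_j\in T(\Theta_{r_j})$, with $x_0=0$ and $x_n=x_\ell$.

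**Reading rule.** *The core path is homotopic to a product of paths from $x_{j-1}$ to $x_j$ inside $T_j$.*

Indeed, choose lifts with charges $x_j$, using the constant lift at $r=0$ and the fixed lift at $r=1$. Appendix A shows that $e$ is a weak equivalence over the loops in each tube. The $j$th annulus can thus be replaced, within $U_j$, by one with continuous lifts joining the chosen ones. By (P1) and (P2), their charges stay in $T_j$.

When every $T_j$ is a tree, this rule determines the class.

## IV. CONCENTRIC CORES IN A SPIN-$f$ BEC

### A. The graph

Let $f\ge1$ be an integer, so that $\tilde G=\mathbb R\times SU(2)$. The element $g(a,b)=(2\pi a,e^{-i\pi b\sigma_z})$ changes the phase by $2\pi a$ and rotates the spin by $2\pi b$. It acts on the magnetic sublevels as

$$
g(a,b)|m\rangle=e^{2\pi i(a-mb)}|m\rangle. \tag{3}
$$

The polyhedron $C$ is the strip $\mathbb R\times[0,1]$, and $\kappa(g(a,b))=(a,\bar b)$, where $\bar b=\operatorname{dist}(b,2\mathbb Z)$. Equation (1) becomes

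$$
\Gamma_f=\bigcup_{m=-f}^{f}\ \bigcup_{k\in\mathbb Z}\ \{(k+mb,\,b):0\le b\le1\}. \tag{4}
$$

In words, each integer point on the lower side of the strip is joined to the $2f+1$ nearest integer points on the upper side. The *vertices* of $\Gamma_f$ are the points on two or more segments. They are the charges whose fixed space has dimension at least two.

### B. Charge sets

A state with a nondiscrete isotropy group is an eigenvector of some spin component. It therefore belongs to one of the orbits $O_m=G|m\rangle$, with $0\le m\le f$. We call these orbits *axial*. There are three cases.

(a) In a nonaxial orbit the isotropy group is discrete, so $T(\ell)$ is a point. This point is a vertex, since a one-dimensional fixed space contains only axial states.

(b) For $m\ge1$, a symmetry of $|m\rangle$ must preserve its magnetization. The isotropy group is thus $\{g(a,b):a-mb\in\mathbb Z\}$. Since $b$ is defined modulo 2, its components are labeled by $k=a-mb$ modulo $2m$. The loop $e^{ik\theta}|m\rangle$ has the charge set

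$$
T_{m,k}=\{(k+mb,\,\bar b):b\in\mathbb R\}. \tag{5}
$$

This is a billiard trajectory that reflects off the two sides of the strip.

(c) A symmetry of $|0\rangle$ preserves the tensor $\langle f_if_j\rangle$, and hence the unoriented $z$ axis. Rotations about this axis give the vertical segments $T_{0,k}$, again defined by Eq. (5). A $\pi$ rotation about a perpendicular axis multiplies $|0\rangle$ by $(-1)^f$. These rotations give the single vertices $(a,\tfrac12)$ with $a\in f/2+\mathbb Z$.

Every charge set is therefore a tree. Those containing the origin are $\{0\}$ and $T_{m,0}$, with $0\le m\le f$.

### C. Classification

#### 1. Arbitrary spin

Let $\mathcal M$ be any orbit, usually that of a ground state. A *vortex* is a free homotopy class of loops $\ell$ in $\mathcal M$. By (P1), it has a well-defined charge set $T$. From now on, we allow the boundary loop to move within $\mathcal M$ during a deformation. An edge path is *reduced* if it never immediately retraces an edge.

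**Theorem 2.** *The classes of concentric cores of a vortex with charge set $T$ correspond one-to-one to the reduced edge paths in $\Gamma_f$ that start at $0$, end on $T$, and have their last edge outside $T$. The empty path is included if $0\in T$.*

*A free group of infinite rank acts freely and transitively on these classes. It has one generator for each bounded face of $\Gamma_f$. The number of faces per unit period in $a$ is*

$$
N_f=\sum_{q=1}^{2f}\varphi(q)(2f+1-q)-1, \tag{6}
$$

*where $\varphi$ is Euler's function. Thus $N_1=2$, $N_2=12$, and $N_3=34$.*

*Proof.* Moving the boundary loop amounts to attaching an annulus with values in $\mathcal M$. By the reading rule, this slides the end of the core path within $T$. Since $T$ is a tree, a motion that returns to the original loop does not change the class in Theorem 1. The classes are therefore the homotopy classes of paths from $0$ to $T$, with the end free to move on $T$.

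In the universal covering tree of $\Gamma_f$, such a class selects one lift of $T$. The unique shortest path from the base point to that lift gives the stated normal form. The fundamental group of the planar graph $\Gamma_f$ is free, with one generator per bounded face. The faces are counted in Appendix B. ∎

Every class has an explicit representative. First suppose that $y\in\mathbb R^2$ satisfies $\kappa(g(y))\in T$. Some lift $\gamma$ of $\ell$ ends at $hg(y)h^{-1}$, so $g(y)$ fixes $\psi_0=h^{-1}\ell(0)$. Since $\tilde G$ is simply connected, the path $h^{-1}\gamma h$ is homotopic to $g(\theta y/2\pi)$ with fixed endpoints. The vortex is therefore represented by

$$
\ell_y(\theta)=g(\theta y/2\pi)\,\psi_0,\qquad\psi_0\in\mathcal M. \tag{7}
$$

Now let $(a(r),b(r))$ traverse the reduced path, pausing at each vertex, and put

$$
\Theta(r,\theta)=\sum_m u_m(r)\,e^{i[a(r)-mb(r)]\theta}\,|m\rangle. \tag{8}
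$$

On an edge belonging to a segment with label $m$ in Eq. (4), take $u=|m\rangle$. During a pause at a vertex $v$, move $u$ continuously within the unit sphere of the fixed space of $g(v)$. At the last vertex, end at the state $\psi_0$ of Eq. (7). Each occupied component has an integer winding, so Eq. (8) is a concentric core. By Theorem 1, it has the prescribed path.

#### 2. Spin 1

The graph $\Gamma_1$ contains two zigzags, $T_{1,0}$ and $T_{1,1}$, corresponding to $n_f=0$ and $1$. They are connected once at each $a=n/2$. For odd $n$ they cross, and for even $n$ a vertical segment joins them. This connection is the charge set of a polar loop with $n_p=n$.

Up to homotopy, $\Gamma_1$ is therefore a ladder with rungs labeled by $n\in\mathbb Z$. Listing the rungs used from the center outward, we find that the classes are exactly the words

$$
(n_1,\dots,n_l),\qquad n_j\in\mathbb Z,\quad n_j\ne n_{j+1}. \tag{9}
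$$

For an FM boundary, the condition is $l\equiv n_f\pmod2$. For a polar boundary the path stops on its last rung, so the conditions are $l\ge1$ and $n_l=n_p$.

The structures of Sec. II B are the shortest words. With an FM boundary, the polar core is $(0)$ and the FM cores are $(n)$ with $n\neq0$. With a polar boundary, the FM core is $(n_p)$ and the excited polar core is $(0,n_p)$.

Theorem 2 proves that these are inequivalent. It also settles the longer sequences mentioned in Ref. [3]: the only allowed simplification is the cancellation of adjacent equal letters. For example, $(1,2,3)$ and $(3,2,1)$ have the same local winding numbers and homologous paths, but they are different cores.

## V. STATIONARY CORE STATES

Call a class *straight* if it has a core path contained in one of the trajectories $T_{m,0}$, with $0\le m\le f$. Such a path leaves the origin and turns only at the sides of the strip.

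For the existence statement we use the energy

$$
E_\varepsilon[\Psi]=\int_D\left[|\nabla\Psi|^2+\frac{(|\Psi|^2-1)^2}{2\varepsilon^2}+W(\Psi)\right]d^2r. \tag{10}
$$

Here $\varepsilon$ is the density healing length in units of the disk radius. The function $W$ is any real polynomial in $\Psi$ and $\bar\Psi$, of degree at most four, that is invariant under all $g(a,b)$. It can contain arbitrary spin-dependent contact interactions and linear and quadratic Zeeman shifts. Small $\varepsilon$ at fixed $W$ means that the density interaction dominates. The stationary Gross-Pitaevskii equation is

$$
\Delta\Psi=\varepsilon^{-2}(|\Psi|^2-1)\Psi+\partial W/\partial\bar\Psi. \tag{11}
$$

**Theorem 3.**

*(a) Let $\Psi$ be continuous and nowhere zero on $D$. Suppose that in the interior it is a smooth solution of $\Delta\Psi=\mathcal F(\mathbf r,\Psi,\nabla\Psi)$, with $\mathcal F$ real analytic. If $\Psi/|\Psi|$ is concentric, its class is straight.*

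*(b) Fix a straight class and a function $W$. For all sufficiently small $\varepsilon$, Eq. (11) has a smooth, nowhere vanishing solution whose normalization is a concentric core in that class.*

Part (a) includes harmonic traps, rotation, Zeeman shifts, and a Lagrange multiplier for the magnetization, at any coupling strengths.

### A. Necessity

Solutions of analytic elliptic systems are real analytic in the interior [15]. Hence $\Theta=\Psi/|\Psi|$ is analytic there. Let $Z$ be the set of $r\in(0,1)$ for which $\Theta_r$ lies in an axial orbit.

The squared distance to an orbit is analytic near that orbit. The accumulation points of $Z$ therefore form an open and closed subset of $(0,1)$. If this subset is nonempty, the whole core lies in one $O_m$. Its path then lies in $T_{m,0}$, and we are done. We may thus assume that $Z$ is discrete in $(0,1)$.

For $r\notin Z$, the charge set is a single vertex $v(r)$. By (P1) and (P2), $v(r)$ is locally constant. We show that it cannot jump at a point $r_*\in Z$.

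Let $\rho$ be the projection onto the orbit of $\Theta_{r_*}$, and put $\nu=\Theta-\rho(\Theta)$. By concentricity, $|\nu|$ depends only on $r$. Hence $\nu$ vanishes at $r_*$ to a finite order $k\ge1$ that does not depend on $\theta$. The function

$$
\eta(r,\theta)=\frac{\nu(r,\theta)}{(r-r_*)^k} \tag{12}
$$

extends continuously to $r=r_*$ and is nonzero there.

Consider the loops $\sigma_r=(\rho\circ\Theta_r,\ \eta(r,\cdot))$ in $V\oplus V$. For $r\ne r_*$, equivariance shows that every lift of $\Theta_r$ is a lift of $\sigma_r$. Thus $\sigma_r$ lies in one orbit, and $v(r)\in T(\sigma_r)$. Since $G$ is compact, the limit $\sigma_{r_*}$ also lies in one orbit.

We claim that this orbit has discrete isotropy. Write $\psi=\rho(\Theta)$. The vector $\nu$ is normal to the orbit of $\psi$, and $i\psi$ is tangent to it. Together with $|\psi+\nu|=|\psi|=1$, this gives

$$
\operatorname{Im}\langle\psi,\nu\rangle=0,\qquad 2\operatorname{Re}\langle\psi,\nu\rangle=-|\nu|^2. \tag{13}
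$$

Dividing by $(r-r_*)^k$ and taking the limit yields $\langle\psi,\eta\rangle=0$ at $r_*$.

The identity component of the isotropy group of $\psi$ is conjugate to $\{g(mb,b):b\in\mathbb R\}$. By Eq. (3), the only vectors fixed by this whole one-parameter group are multiples of $\psi$. It therefore does not fix $\eta$, which proves the claim.

It follows that $T(\sigma_{r_*})$ is one point. Properties (P1) and (P2), applied in $V\oplus V$, show that $v(r)$ equals this point on both sides of $r_*$. Hence $v(r)$ has a single value $v$ on $(0,1)\setminus Z$.

Finally, apply the reading rule with at least two annuli and with all intermediate radii outside $Z$. Take the first tube around the orbit of $\Theta(0)$ and the last around $\mathcal M$. All intermediate charges equal $v$, so the core path consists of the following pieces.

- The first piece runs from $0$ to $v$ in the charge set of a constant loop. This set is $\{0\}$, or it is $T_{m,0}$ when $\Theta(0)\in O_m$.
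- Each middle piece is a closed path in a tree and can be removed.
- The last piece lies in $T$.

The class is therefore straight. If $v\ne0$, the label $m$ also identifies the orbit of the central state. ∎

### B. Sufficiency

A straight class has a path $t\mapsto\kappa(g(ty))$, $0\le t\le1$, where $y=(mb,b)$ for some real $b$ and the endpoint lies on $T$. Put $R_\theta=g(\theta y/2\pi)$, and choose the boundary loop $\ell_y$ of Eq. (7). Appendix C shows that for small $\varepsilon$ there is a smooth, nowhere vanishing solution of Eq. (11) with this boundary value and

$$
\Psi(r,\theta+\alpha)=R_\alpha\Psi(r,\theta)\quad\text{for all }\alpha\in\mathbb R. \tag{14}
$$

Its normalization is concentric, and $R_\theta$ is a lift on every circle. Equation (14) also shows that every $R_\alpha$ fixes $\Psi(0)$. The family $g(t\theta y/2\pi)$ thus connects the trivial lift of the central loop to $R_\theta$. The core path is $t\mapsto\kappa(g(ty))$, as required. ∎

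### C. Applications

#### 1. Spin 1

The trajectories through the origin are the zigzag $T_{1,0}$ and the rung $n=0$. The first meets $T_{1,1}$ only at the crossings with odd $n$, and it meets each polar charge set once. The second meets both zigzags and no other rung. For nontrivial vortices, the straight classes are therefore as follows.

- With an FM boundary, they are $(0)$ and $(n)$ with $n$ odd.
- With a polar boundary of charge $n_p\neq0$, there is only $(n_p)$.

This list includes the stable cores found numerically in Ref. [3]. The excited polar core $(0,n_p)$ has no stationary concentric representative for any values of the parameters. The same holds for FM cores with a ring of nonzero even charge, and for every word of length at least two.

#### 2. Phases with discrete symmetry

For a nonaxial boundary state, $T$ is a single vertex $(a,b)$. Theorem 3 and Eq. (5) give the following criterion.

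**Corollary 2.** *Such a vortex can have a stationary filled concentric core, in the sense of Theorem 3, if and only if*

$$
a\in m(\pm b+2\mathbb Z)\quad\text{for some }m\in\{0,\dots,f\}. \tag{15}
$$

*If Eq. (15) fails, every stationary state with this vortex on its boundary either has a density zero or has a $G$-invariant function of $\Psi/|\Psi|$ that is not axisymmetric.*

For a rigid ansatz, Eq. (15) reduces to the familiar condition that some component has zero winding [10]. Here it holds without that ansatz. In particular, a pure phase vortex of odd winding has $b=0$ and violates Eq. (15) in every nonaxial phase of every spin.

Table I applies the criterion to the spin-2 cyclic (C) state $(|2\rangle+\sqrt2|{-1}\rangle)/\sqrt3$ and biaxial nematic (BN) state $(|2\rangle+|{-2}\rangle)/\sqrt2$. Their vortex charges are known [6,16].

**TABLE I.** Possible central states of stationary concentric cores of nontrivial spin-2 vortices. The last column lists the charges that have no such core.

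| Phase | $b$ | Values of $a$ | Center in $O_0$ | Center in $O_1$ | Center in $O_2$ | None |
|---|---|---|---|---|---|---|
| C, BN | $0$ | $\mathbb Z\setminus\{0\}$ | – | $a$ even | $a\in4\mathbb Z$ | $a$ odd |
| C, BN | $1$ | $\mathbb Z$ | $a=0$ | $a$ odd | $a\in2+4\mathbb Z$ | $a\in4\mathbb Z\setminus\{0\}$ |
| C, BN | $1/2$ | $\mathbb Z$ | $a=0$ | – | $a$ odd | $a\in2\mathbb Z\setminus\{0\}$ |
| C | $1/3$ | $j/3$, $3\nmid j$ | – | $j$ odd | $j\equiv\pm2\bmod12$ | $j\equiv\pm4\bmod12$ |
| C | $2/3$ | $j/3$, $3\nmid j$ | – | $j$ even | $j\equiv\pm4\bmod12$ | $j$ odd |
| BN | $1/2$ | $j/2$, $j$ odd | – | all $j$ | – | – |
| BN | $1/4$ | $j/2$, $j$ odd | – | – | $j\equiv\pm1\bmod8$ | $j\equiv\pm3\bmod8$ |
| BN | $3/4$ | $j/2$, $j$ odd | – | – | $j\equiv\pm3\bmod8$ | $j\equiv\pm1\bmod8$ |

For example, a stationary filled core of the cyclic vortex $(1/3,2/3)$ or the BN vortex $(1/2,3/4)$ must break axisymmetry. The BN vortex $(1/2,1/4)$ is different. It admits a concentric solution, so the anisotropic cores found for it in Refs. [5,6] are selected by energy.

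## VI. SUMMARY AND DISCUSSION

We have shown that concentric cores are classified by paths in the space $\Gamma$ of conjugacy classes that fix a state. Inequivalent cores with the same boundary occur only for symmetry groups of rank two. For every spin $f\ge1$, each vortex has infinitely many classes, labeled by reduced paths in the graph (4). Stationary states occur only in the straight classes, and each straight class contains one for a sufficiently strong density interaction.

Theorem 1 also applies when a magnetic field is regarded as reducing the symmetry to $U(1)\times U(1)$. Then $C$ is the whole plane, and $\Gamma$ is the full arrangement of lines $a-mb\in\mathbb Z$.

The results have two limitations. The invariant is protected only under deformations that remain concentric. Also, the solutions in Theorem 3(b) minimize the energy only among fields obeying Eq. (14), so their stability against other perturbations remains a separate question.

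## APPENDIX A: PROOF THAT $e$ IS A WEAK EQUIVALENCE

The argument follows the local-contraction idea that Lupercio and Uribe used for orbifolds [17]. We use McCord's theorem [18], which concerns a continuous map $e:P\to L$ and an open cover of $L$. Suppose that every point in the intersection of two members of the cover lies in a member contained in that intersection. If $e$ is a weak homotopy equivalence over every member, then it is a weak homotopy equivalence.

For a tube $U\subset\mathcal V$, let $L(U)\subset L$ consist of the loops in $U$, and put $P(U)=e^{-1}(L(U))$. The sets $L(U)$ form a cover of the required kind, because an orbit contained in two tubes has a thin tube contained in both.

Moving each point along the great circle to its projection deformation retracts $U$ equivariantly onto its central orbit $O$. This induces deformation retractions of $L(U)$ onto $L(O)$ and of $P(U)$ onto $P(O)$, where $\gamma$ is kept fixed. They commute with $e$. It therefore suffices to treat $P(O)\to L(O)$.

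The map $O\times\tilde G\to O\times O$, given by $(\psi,g)\mapsto(\psi,g\psi)$, is a fiber bundle. Apply its relative homotopy lifting property to families of paths $\theta\mapsto(\ell(0),\ell(\theta))$, prescribing $g=1$ at $\theta=0$. This shows that $P(O)\to L(O)$ is a surjective Serre fibration.

The fiber over $\ell$ is the set of lifts of $\ell$. It is a translate of the space of paths in the isotropy group that start at the identity, which is contractible. The fibration is therefore a weak equivalence. ∎

## APPENDIX B: DERIVATION OF EQ. (6)

Similar arrangements of segments occur in the counting of digital lines and Sturmian words [19]. Identify $a$ with $a+1$. The graph then consists of $2f+1$ segments on a cylinder.

At height $b=p/q$ in lowest terms, the segments $m$ and $m'$ meet exactly when $q$ divides $m-m'$. For $q\le2f$, the $2f+1$ points at this height are thus identified into $q$ points. There are two such heights for $q=1$ and $\varphi(q)$ for $q\ge2$. No other identifications occur. The Euler characteristic of the graph is

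$$
\chi=(2f+1)-4f-\sum_{q=2}^{2f}\varphi(q)(2f+1-q).
$$

The graph is connected and separates the two ends of the cylinder. Capping both ends and applying Euler's formula on the sphere gives $2-\chi$ faces. Two of them contain the caps, so $N_f=-\chi$, which is Eq. (6).

## APPENDIX C: CONSTRUCTION OF THE STATIONARY STATES

We combine symmetric criticality [20] with an argument of Bethuel, Brezis, and Hélein [21]. Below, $c$ denotes positive constants independent of $\varepsilon$.

*Existence.* Let $X$ be the weakly closed affine space of fields in $H^1(D;V)$ that obey Eq. (14) and equal $\ell_y$ on the boundary. Both $|m\rangle$ and $\psi_0$ are fixed by $g(y)$. Join them by a smooth path $u(r)$ in the unit sphere of the fixed space, with $u=|m\rangle$ near $r=0$. Since $R_\theta|m\rangle=|m\rangle$, the field $R_\theta u(r)$ is a smooth member of $X$ with unit length. Hence

$$
E_*=\inf\left\{\int_D\left(|\nabla w|^2+W(w)\right):\ w\in X,\ |w|=1\right\}
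$$

is finite.

We have $|W(\Psi)|\le c+c(|\Psi|^2-1)^2$. For small $\varepsilon$, the energy is therefore uniformly coercive on $X$. The embedding $H^1\subset L^4$ is compact, so there is a minimizer $\Psi_\varepsilon\in X$, and $E_\varepsilon[\Psi_\varepsilon]\le E_*$.

The transformations $\Psi(r,\theta)\mapsto R_\alpha^{-1}\Psi(r,\theta+\alpha)$ are isometries that preserve the energy and the boundary value. The $H_0^1$ gradient of $E_\varepsilon$ at $\Psi_\varepsilon$ is invariant under them. By minimality, it is also orthogonal to all invariant variations, so it vanishes. Thus $\Psi_\varepsilon$ solves Eq. (11), and it is smooth up to the boundary by elliptic regularity.

*Absence of zeros.* Along any sequence $\varepsilon\to0$, a subsequence of $\Psi_\varepsilon$ converges weakly in $H^1$, and strongly in $L^4$, to a member of $X$ with unit length. Along it,

$$
\liminf\int_D\left(|\nabla\Psi_\varepsilon|^2+W(\Psi_\varepsilon)\right)\ge E_*.
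$$

Comparing with $E_\varepsilon[\Psi_\varepsilon]\le E_*$ gives

$$
\varepsilon^{-2}\int_D(|\Psi_\varepsilon|^2-1)^2\longrightarrow0. \tag{C1}
$$

Wherever $|\Psi_\varepsilon|^2\ge2$, Eq. (11) gives, for small $\varepsilon$,

$$
\tfrac12\Delta|\Psi_\varepsilon|^2\ge\left(\frac1{2\varepsilon^2}-c\right)|\Psi_\varepsilon|^4>0.
$$

The maximum principle yields $|\Psi_\varepsilon|^2\le2$, and therefore $|\Delta\Psi_\varepsilon|\le c/\varepsilon^2$.

A smooth function $w$ that vanishes on $\partial D$ satisfies $\|\nabla w\|_\infty^2\le c\|w\|_\infty\|\Delta w\|_\infty$ [21, Lemma A.2]. Apply this to $\Psi_\varepsilon$ minus the harmonic extension of $\ell_y$. The result is $|\nabla\Psi_\varepsilon|\le c/\varepsilon$.

If $\Psi_\varepsilon$ had a zero, then $|\Psi_\varepsilon|\le1/2$ on a set of area at least a fixed multiple of $\varepsilon^2$. For small $\varepsilon$, this contradicts Eq. (C1). ∎
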